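\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\bH{\mathbb{H}}
\newcommand\bn{\mathbf{n}}
\newcommand\cL{\mathcal{L}}
\newcommand\sL{\mathsf{L}}
\newcommand\sM{\mathsf{M}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The exact rate of convergence in domains]{On the exact rate of convergence of difference schemes for SPDEs with gradient noise in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

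\begin{abstract}
We determine the mean square order of approximation for the Dirichlet problem for a linear parabolic SPDE with gradient noise in a smooth bounded domain. It equals $\beta=\pi/\arccos(-\varrho)$, where $\varrho\in(0,1)$ is the largest share of the normal diffusion at the boundary carried by the noise. An explicit finite difference scheme of Milstein type with mesh $h$ and time step of order $h^2$ converges at the rate $h^{\beta-\eps}$. Conversely, every method based on $n$ prescribed linear functionals of the Wiener process, and every It\^o--Taylor scheme with $n$ steps, has error at least $n^{-\beta/2-\eps}$. In contrast with the whole space, Richardson extrapolation does not improve the exponent.
\end{abstract}

\maketitle

\section{Introduction}

Fix $T>0$ and a bounded connected domain $G\subset\bR^d$, $d\ge1$, with $C^\infty$ boundary. Let $w^1,\dots,w^{d_0}$ be independent Wiener processes on a complete probability space, equipped with the filtration they generate. The subject of this paper is the problem
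\begin{equation}\label{spde}
du=Lu\,dt+M^ju\,dw^j\ \text{ in }(0,T)\times G,\qquad u|_{\partial G}=0,\qquad u(0)=u_0,
\end{equation}
where repeated noise indices are summed and
$$
Lu=\Div(aDu)+b\cdot Du+cu,\qquad M^ju=\sigma^j\cdot Du+\nu^ju .
$$
Let $L_h,M^j_h$ be discretizations of these operators with mesh $h$. Take $\gamma>0$ such that $T/\gamma$ is an integer, put $t_n=n\gamma$, and consider the scheme
\begin{equation}\label{scheme}
v_{n+1}=v_n+\gamma L_hv_n+M_h^jv_nI_n^j+\iota M_h^jM_h^kv_nI_n^{kj},
\end{equation}
$$
I_n^j=w^j(t_{n+1})-w^j(t_n),\qquad I_n^{kj}=\int_{t_n}^{t_{n+1}}(w^k(t)-w^k(t_n))\,dw^j(t).
$$
It is the Euler scheme if $\iota=0$ and the Milstein scheme if $\iota=1$.

We ask how fast \eqref{scheme} converges and whether another method can do better. The answer is expressed through
\begin{equation}\label{beta}
\varrho=\max_{\partial G}\frac{\sum_j(\sigma^j\cdot\bn)^2}{2\,\bn\cdot a\bn},\qquad
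\beta=\frac{\pi}{\arccos(-\varrho)},
\end{equation}
where $\bn$ is the inner unit normal. Parabolicity gives $\varrho<1$. Unless the noise is everywhere tangent to $\partial G$, we have $\varrho>0$ and $1<\beta<2$.

We prove that the Milstein difference scheme converges at the rate $h^{\beta-\eps}$, uniformly on compact subsets of $G$ (Theorem \ref{fd}). We also prove that $n$ time steps of an It\^o--Taylor scheme of any order, or $n$ linear functionals of the noise used in any way, leave an error of at least $n^{-\beta/2-\eps}$ (Theorem \ref{lower}). Even with exact integration in time, extrapolation in $h$ does not raise the order above $\beta$ (Corollary \ref{cor}).

The equation
\begin{equation}\label{model}
du=\tfrac12u_{xx}\,dt-\sqrt\varrho\,u_x\,dw
\end{equation}
shows that the boundary alone is responsible for this. On the line, $u(T)$ is a function of the single number $w(T)$. On an interval, with $\varrho=1/2$, the best $n$ linear functionals of $w$ determine an average of $u(T)$ only up to $n^{-3/4+o(1)}$.

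Our starting point is the paper \cite{Y} of Yastrzhembskiy. It develops a discrete version of Krylov's $L_p$-theory for the explicit Euler scheme in $\bR^d$ and obtains the rate $h^{1-\eps}$, with gradient noise excluded. In the whole space, schemes with gradient noise can be treated in $L_2$, and Gy\"ongy and Krylov \cite{GK} showed that extrapolation gives any order in $h$ (see also \cite{GG}). Discrete stochastic maximal regularity, with the noise coefficient regarded as a free term, is now available for many time discretizations \cite{EV} and for finite elements in domains \cite{E,BCL}.

Less is known when gradient noise meets a boundary. Convergence holds for very general schemes (see, for example, \cite{LZ}). The error estimates of the variational theory \cite{GM}, however, assume regularity of the solution, whose derivatives in general blow up at $\partial G$ \cite{K94}. Giles and Reisinger \cite{GR} established the order $\gamma+h^2$ for a Milstein scheme for \eqref{model} on the line, and reported numerical evidence of the same order for boundary value problems. Theorem \ref{lower} shows that on an interval this order cannot hold asymptotically when $\gamma\asymp h^2$. The loss is small for weak noise: $\beta\approx1.77$ if $\varrho=0.2$. The classical order barriers have other causes, namely iterated integrals \cite{CC} and infinite-dimensional noise \cite{DG}. We know of no earlier result that identifies the order for \eqref{spde} with $\varrho>0$.

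The number $\beta$ comes from the function $Eu(t,x)u(t,y)$. It solves a deterministic equation in $G\times G$, and $\arccos(-\varrho)$ is the largest opening of the edge $\partial G\times\partial G$ in the metric of that equation. For constant coefficients on a half-line this wedge appears in \cite{B}, and Ledger \cite{L} used it to find the sharp weighted regularity of $u$. Lemma \ref{two} extends this idea to general domains.

With this regularity the energy method gives only the order $(\beta-1)/2$. We reach $\beta$ by a duality argument of Aubin--Nitsche type, in which the error is tested against a solution of the adjoint equation driven by an independent and slightly stronger noise. The lower bounds come from a square root singularity that the boundary creates on the diagonals of the Wiener chaos kernels of $u$.

Unlike \cite{Y}, we treat smooth nonrandom coefficients and second moments only. The exponents are determined up to an arbitrarily small $\eps$, and the lower bounds do not cover methods that sample the noise adaptively.

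\section{Framework and some notations}

\begin{assumption}\label{as1}
The coefficients are nonrandom, independent of $t$, and belong to $C_b^\infty(\bR^d)$. The matrix $a$ is symmetric and, for some $\delta>0$,
$$
2\,\xi\cdot a\xi-\sum_j(\sigma^j\cdot\xi)^2\ge\delta|\xi|^2,\qquad \xi\in\bR^d.
$$
\end{assumption}

\begin{assumption}\label{as2}
We have $\varrho>0$, and $u_0\in C_0^\infty(G)$ is nonrandom.
\end{assumption}

Both assumptions are in force throughout. Put
$$
r_0=(1+\beta)/2\in(1,3/2).
$$
Constants $N$ do not depend on $h$ and $\gamma$, and $h$ is always small. We write $(\cdot,\cdot)$ for the scalar product of $L_2(G)$, $\|\cdot\|_\Omega$ for the norm of $L_2(\Omega)$, and $|\cdot|_m$ for the norm of $C^m$. Fix a smooth function $\psi$, equal to $-1$ near infinity, such that
$$
G=\{\psi>0\},\quad \partial G=\{\psi=0\},\quad a_\psi:=D\psi\cdot aD\psi=1\ \text{ on }\partial G.
$$

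Let $A=-\Div(aD\,\cdot)$ with the Dirichlet condition. For $s\in\bR$ let $H^s$ be the associated space with norm $\|f\|_s=\|A^{s/2}f\|_{L_2(G)}$. For predictable processes denote
$$
\|f\|_{\bH^s}^2=E\int_0^T\|f(t)\|_s^2\,dt,\qquad [f,g]_s=\|f\|_{\bH^{s-1}}+\sum_j\|g^j\|_{\bH^s}.
$$
Problem \eqref{spde} has a unique variational solution $u\in\bH^1$, and $E\|u(t)\|_0^2$ is bounded \cite{RL}.

Let $W^s$ be the usual Sobolev spaces based on $L_2$. We use the following standard facts \cite{F,LM}.
\begin{enumerate}
\item[(H1)] $H^s=W^s(G)$ for $0\le s<1/2$. For $1/2<s<5/2$, $H^s$ is the subspace of $W^s(G)$ with zero trace. For $0\le s<3/2$, $H^s$ consists of the functions whose extension by zero lies in $W^s(\bR^d)$. The corresponding norms are equivalent.
\item[(H2)] $\|\psi^{-s}f\|_0\le N\|f\|_s$ for $0\le s<3/2$. Using Hardy's inequality on both sides of $\partial G$, we have
$$
\|f\|_{L_2(|\psi|\le t)}\le Nt^s\|f\|_{W^s(\bR^d)}
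$$
if $0\le s<1/2$, or if $1/2<s<3/2$ and $f=0$ on $\partial G$.
\item[(H3)] First order operators with smooth coefficients map $H^s$ boundedly to $H^{s-1}$ for $-1/2<s<3/2$. This follows from (H1) for $s\ge1$, and then by duality and interpolation. In the same range $L:H^s\to H^{s-2}$ is bounded.
\item[(H4)] The Dirichlet semigroup $e^{tL}$ preserves positivity, maps $H^0$ to $C^\infty(\bar G)$, and satisfies
$$
\|e^{tL}f\|_s\le Nt^{(s'-s)/2}\|f\|_{s'},\qquad 0\le s'\le s\le2,\quad 0<t\le T.
$$
The same holds for the formal adjoint $L^*$.
\end{enumerate}

Next, we define the difference operators. As in \cite{Y}, we use the representation (see Appendix A of \cite{K18})
$$
a=\sum_{k=1}^{d_1}\lambda_kl_kl_k^*,\qquad l_k\in\bZ^d,\quad \lambda_k\in C_b^\infty,\quad \inf\lambda_k>0,
$$
where $l_1,\dots,l_d$ is the standard basis. Put $\mu_k^j=\lambda_k\,l_k\cdot a^{-1}\sigma^j$. Then $\sum_k\mu_k^jl_k=\sigma^j$ and, for some $\delta_1>0$,
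\begin{equation}\label{mu}
\sum_j\Big(\sum_k\mu_k^jz_k\Big)^2\le(2-\delta_1)\sum_k\lambda_kz_k^2,\qquad z\in\bR^{d_1}.
\end{equation}
Indeed, $\sum_k\mu^j_kz_k=\sigma^j\cdot\xi$ for $\xi=a^{-1}\sum_k\lambda_kz_kl_k$, and $\xi\cdot a\xi\le\sum_k\lambda_kz_k^2$ by the Cauchy--Schwarz inequality. With $\delta_kf(x)=(f(x+hl_k)-f(x-hl_k))/(2h)$, set
$$
\sL_h^0f(x)=h^{-2}\sum_{k,\pm}\lambda_k(x\pm hl_k/2)\,(f(x\pm hl_k)-f(x)),
$$
$$
\sL_h=\sL_h^0+\sum_{i\le d}b^i\delta_i+c,\qquad \sM_h^j=\sum_k\mu_k^j\delta_k+\nu^j.
$$

Let $G_h=\{x\in h\bZ^d:\psi(x)\ge K_0h\}$. The constant $K_0>0$ is such that the points $x\pm hl_k$ and the cube $x+[-h,h]^d$ lie in $\bar G$ for all $x\in G_h$. For a function $v$ on $G_h$ and $x\in G_h$, define $L_h^0v(x)$, $L_hv(x)$ and $M_h^jv(x)$ by the above formulas, with the substitution
\begin{equation}\label{ghost}
v(y):=q\,v(x),\qquad q=\psi(y)/\psi(x)\in[0,1),
\end{equation}
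for each neighbor $y=x\pm hl_k\notin G_h$. This is a variant of the symmetric boundary treatment of \cite{GFCK}. For \eqref{model} on $(0,1)$ with $1/h$ an integer, $\psi$ and $K_0$ can be chosen so that it is the usual central scheme.

We extend $v$ by zero to $h\bZ^d$ and identify it with its multilinear interpolant $\bar v$. The space $V_h$ of these functions, with the operators $L_h,M_h^j$, is called the \emph{difference discretization}.

\section{Main results on stability and convergence}

Only three properties of the discretization are needed for the first two theorems.

\begin{definition}\label{adm}
A family of finite-dimensional spaces $V_h\subset H^{r_0}$ and linear operators $L_h,M_h^j$ on $V_h$ is \emph{admissible} if the following holds.

$(i)$ $\|v\|_{r_0}\le Nh^{-r_0}\|v\|_0$ on $V_h$. For every $f\in H^{r_0}$ there is $v\in V_h$ with
$$
h^{-r_0}\|f-v\|_0+\|v\|_{r_0}\le N\|f\|_{r_0}.
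$$

$(ii)$ There is a scalar product $(\cdot,\cdot)_h$ on $V_h$, whose norm $|\cdot|_h$ is uniformly equivalent to $\|\cdot\|_0$, such that for $f,v\in V_h$ we have $|(f,v)_h|\le N\|f\|_{-1}\|v\|_1$ and
$$
2(L_hv,v)_h+\sum_j|M_h^jv|_h^2\le-N^{-1}\|v\|_1^2+N\|v\|_0^2.
$$

$(iii)$ For $v\in V_h$,
$$
\|(L_h-L)v\|_{-1-r_0}+\sum_j\|(M_h^j-M^j)v\|_{-r_0}\le Nh^\beta\|v\|_{r_0}.
$$
\end{definition}

For example, by (H3), the Galerkin method on the eigenfunctions of $A$ with eigenvalues at most $h^{-2}$ is admissible.

\medskip
\textbf{\textit{Stability estimates.}}

\begin{theorem}\label{stab}
Take an admissible discretization and $r\in(1,r_0)$. Let $f,g^j$ be predictable square integrable $V_h$-valued processes, and let
\begin{equation}\label{semi}
dy=(L_hy+f)\,dt+(M_h^jy+g^j)\,dw^j,\qquad y(0)=y_0\in V_h.
\end{equation}
Then, for all $t\le T$ and $\phi\in C_0^\infty(G)$,
$$
\|(y(t),\phi)\|_\Omega\le N|\phi|_7\big(\|y_0\|_{-r}+[f,g]_{-r}\big).
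$$
\end{theorem}

\textbf{\textit{Rate of convergence.}}
Choose $v_0\in V_h$ with $\|v_0-u_0\|_0\le Nh^2$. For the difference discretization we take $v_0=u_0$ on $G_h$. Let $u_h$ solve \eqref{semi} with $f=g^j=0$ and $y_0=v_0$, and let $v_n$ be given by \eqref{scheme}.

\begin{theorem}\label{rate}
For an admissible discretization there is $\kappa_0>0$ with the following property. For any $\eps>0$, $\gamma\le\kappa_0h^2$, $t_n\le T$ and $\phi\in C_0^\infty(G)$,
\begin{align}
\|(u(t_n)-u_h(t_n),\phi)\|_\Omega&\le N|\phi|_7\,h^{\beta-\eps},\label{space}\\
\|(u_h(t_n)-v_n,\phi)\|_\Omega&\le N|\phi|_7
\begin{cases}\gamma h^{\beta-2-\eps},&\iota=1,\\ \gamma^{1/2},&\iota=0,\end{cases}\label{time}
\end{align}
where $N$ is independent of $h,\gamma,n,\phi$.
\end{theorem}

\begin{theorem}\label{fd}
The difference discretization is admissible. There is $\kappa_0>0$ such that, for any $\eps>0$, compact $\mathcal K\subset G$ and $\gamma\le\kappa_0h^2$, the Milstein scheme satisfies
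$$
\max_{n\le T/\gamma}\Big\|\max_{x\in\mathcal K\cap h\bZ^d}|u(t_n,x)-v_n(x)|\Big\|_\Omega\le Nh^{\beta-\eps}.
$$
The Euler scheme satisfies the same estimate with $h^{1-\eps}$ on the right.
\end{theorem}

\section{Main results on optimality}

A square integrable functional $Z$ of the noise on $[0,T]$ has a Wiener--It\^o expansion. Its kernels $Z_k$ are defined on the simplices $\{0<s_1<\dots<s_k<T\}$, and $\|Z\|_\Omega^2=\sum_k\|Z_k\|_{L_2}^2$.

\begin{definition}
The class $\mathcal A_n$ consists of all square integrable functions of $n$ Wiener integrals $\int_0^T\varphi_i^j\,dw^j$, $i\le n$, with arbitrary nonrandom $\varphi_i^j\in L_2(0,T)$.

We write $Z\in\mathcal B_{n,m}$ if $[0,T]$ can be divided into $n$ nonrandom intervals so that every kernel $Z_k$ is a polynomial of degree at most $m$ in each variable, as long as each variable stays in one of the intervals.
\end{definition}

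The first class contains everything that can be computed from $n$ increments or $n$ Fourier coefficients of the noise. The second contains the output of any linear It\^o--Taylor scheme with $n$ steps whose iterated integrals involve at most $m$ integrations in $dt$. Neither class restricts the treatment of the space variable.

In this section we assume that $u_0,\phi\in C_0^\infty(G)$ are nonnegative and not identically zero, and we put
$$
F=(u(T),\phi).
$$

\begin{theorem}\label{lower}
For any $\eps>0$, any integer $m\ge0$ and all sufficiently large $n$,
$$
\inf_{Z\in\mathcal A_n\cup\mathcal B_{n,m}}\|F-Z\|_\Omega\ge n^{-\beta/2-\eps}.
$$
\end{theorem}

\begin{corollary}\label{cor}
$(i)$ If $d_0=1$, then $\inf_{Z\in\mathcal A_n}\|F-Z\|_\Omega=n^{-\beta/2+o(1)}$.

$(ii)$ Take an admissible discretization, constants $c_0,\dots,c_k$ and $\eta>0$. Then, for all small $h$,
$$
\Big\|F-\sum_{i=0}^kc_i\,(u_{h/2^i}(T),\phi)\Big\|_\Omega\ge h^{\beta+\eta}.
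$$
\end{corollary}

\begin{proof}
$(i)$ If $d_0=1$, the Milstein scheme uses only the increments of $w$. Combine Theorem \ref{lower} with Theorem \ref{rate} for $\gamma=T/n=\kappa_0h^2$.

$(ii)$ Take $\gamma\asymp h^{2+\eta}$ and replace each $u_{h/2^i}(T)$ by its Milstein approximation with step $\gamma$. By \eqref{time} the sum changes by at most $Nh^{\beta+\eta-\eps}$. The new sum lies in $\mathcal B_{T/\gamma,0}$, so its distance from $F$ is at least $N^{-1}h^{(2+\eta)(\beta/2+\eps)}$. Since $\beta<2$, we have $(2+\eta)(\beta/2+\eps)<\beta+\eta-\eps$ for small $\eps$, and the claim follows.
\end{proof}

\section{Auxiliary results}

Denote $U(t,x,y)=Eu(t,x)u(t,y)$ and $R=\psi(x)+\psi(y)$. Let $x_0\in\partial G$ be a point at which the maximum in \eqref{beta} is attained.

\begin{lemma}\label{two}
$(i)$ For $\alpha\in(1,\beta)$, integers $k\ge0$, $r\in(1,r_0)$ and $t\le T$,
$$
E|D^ku(t,x)|^2\le N|u_0|_{2k+3}^2\,\psi(x)^{\alpha-2k},\qquad E\|u(t)\|_r^2\le N|u_0|_7^2,
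$$
with $N$ independent of $u_0$.

$(ii)$ Let $u_0\ge0$, $u_0\not\equiv0$ and $\alpha\in(\beta,2)$. Then $U\ge0$, and
$$
U(t,x,y)\ge N^{-1}\psi(x)\psi(y)R^{\alpha-2}
$$
for $t\in[T/4,T]$ and all $x,y\in G$ in a neighborhood of $x_0$.
\end{lemma}

\begin{proof}
By It\^o's product rule, $U$ is the weak solution in $G\times G$ of
$$
\partial_tU=\cL U:=(L_x+L_y+M_x^jM_y^j)U,\qquad U(0)=u_0\otimes u_0,
$$
with zero boundary data. By Assumption \ref{as1}, $\cL$ is uniformly elliptic. The domain is Lipschitz, so $U$ is continuous on its closure and smooth away from the edge $\{R=0\}$ \cite{LSU}. The maximum principle gives $|U|\le N|u_0|_0^2$, and $U\ge0$ if $u_0\ge0$.

For $\alpha\in(1,2)$ and $\xi_1,\xi_2\ge0$, put
$$
\theta=\pi/\alpha,\qquad\varrho_\alpha=-\cos\theta,\qquad z=\xi_1+e^{i\theta}\xi_2,\qquad\Phi(\xi_1,\xi_2)=\operatorname{Im}z^\alpha .
$$
Note that $\varrho_\alpha$ decreases in $\alpha$ and $\varrho_\beta=\varrho$. We have $\Phi\asymp\xi_1\xi_2(\xi_1+\xi_2)^{\alpha-2}$ and $\Phi_{11}+\Phi_{22}+2\varrho_\alpha\Phi_{12}=0$. Moreover,
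$$
\Phi_{12}=\alpha(\alpha-1)|z|^{\alpha-2}\sin\big(\theta+(\alpha-2)\arg z\big)\asymp(\xi_1+\xi_2)^{\alpha-2},
$$
because the argument of the sine lies in $[\pi-\theta,\theta]$. Set $W=\Phi(\psi(x),\psi(y))$ and
$$
\varrho(x,y)=\tfrac12\sum_j(\sigma^j\cdot D\psi)(x)\,(\sigma^j\cdot D\psi)(y).
$$
Then $\varrho(x,y)\le\varrho+NR$ and $\varrho(x_0,x_0)=\varrho$. Since $a_\psi=1+O(\psi)$,
\begin{equation}\label{barrier}
\cL W=2(\varrho(x,y)-\varrho_\alpha)\Phi_{12}+O(R^{\alpha-1}).
\end{equation}

$(i)$ Here $\varrho_\alpha>\varrho$. By \eqref{barrier}, $\cL(W+\eps_0R^\alpha)\le0$ in $\{R<R_0\}$ if $\eps_0$ and $R_0$ are small. Also $|U(0)|\le N|u_0|_1^2R^2$. Comparison yields $|U|\le N|u_0|_1^2R^\alpha$. Apply the interior derivative estimates in a cylinder of radius comparable to $\psi(x)$ about $(t,x,x)$, cut at time zero if necessary. They bound $D_x^kD_y^kU(t,x,x)$ and give the first inequality.

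Let $\zeta_i$ be a dyadic partition of unity on $G$ with $\psi\asymp2^{-i}$ on the support of $\zeta_i$. The first inequality implies
$$
E\|\zeta_iu(t)\|_s^2\le N|u_0|_7^2\,2^{-i(\alpha+1-2s)}
$$
for $s=0,2$, hence for $s=r$. Choose $\alpha>2r-1$ and sum the square roots over $i$.

$(ii)$ Now $\varrho_\alpha<\varrho$. There is a ball $B$ centered at $x_0$ such that $\cL W\ge N^{-1}R^{\alpha-2}$ for $x,y\in B\cap G$. Take a smooth $\omega(t,x,y)\ge0$ that equals $1$ if $t\le T/8$ or $(x,y)\notin B\times B$, and vanishes if $t\ge T/4$ and $x,y$ are close to $x_0$. Since $\alpha<2$, for small $R_0$ the function $W-\omega$ is a subsolution in
$$
\{T/8<t\le T,\ x,y\in B\cap G,\ R<R_0\}.
$$
It is nonpositive on the parabolic boundary, except where $R=R_0$. On that part $U\ge N^{-1}W$ by the strong maximum principle and Hopf's lemma. Therefore $U\ge N^{-1}(W-\omega)$ in the whole region.
\end{proof}

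The lemma also applies to the pair $(L^*,M^{j*})$, which has the same $\varrho$ and $x_0$. This leads to the main estimate behind the upper bounds.

\begin{lemma}\label{dual}
Let $r\in(1,r_0)$, $[f,g]_0<\infty$, and let $e\in\bH^1$ solve
$$
de=(Le+f)\,dt+(M^je+g^j)\,dw^j,\qquad e(0)\in H^0.
$$
Then, for $t\le T$ and $\phi\in C_0^\infty(G)$,
$$
\|(e(t),\phi)\|_\Omega\le N|\phi|_7\big(\|e(0)\|_{-r}+[f,g]_{-r}\big).
$$
\end{lemma}

\begin{proof}
Solve $\partial_tz=Lz+f$, $z(0)=e(0)$, pathwise. By (H3), $L+A$ maps $H^{1-r}$ to $H^{-r}$. Hence the energy estimate in $H^{-r}$ gives
$$
\sup_t\|z\|_{-r}^2+\int_0^T\|z\|_{1-r}^2\,dt\le N\|e(0)\|_{-r}^2+N\int_0^T\|f\|_{-1-r}^2\,dt .
$$
This bounds $(z(t),\phi)$, as well as the $\bH^{-r}$ norm of $\tilde g^j=g^j+M^jz$. The process $y=e-z$ satisfies
$$
dy=Ly\,dt+(M^jy+\tilde g^j)\,dw^j,\qquad y(0)=0.
$$

Choose $\vartheta>1$ so close to $1$ that $(L^*,\vartheta M^{j*})$ is parabolic and its exponent \eqref{beta} exceeds $2r-1$. With an independent copy $\tilde w$ of $w$, let
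$$
dv=L^*v\,dt+\vartheta M^{j*}v\,d\tilde w^j,\qquad v|_{\partial G}=0,\qquad v(0)=\phi .
$$
By Lemma \ref{two}, $E\|v(s)\|_r^2\le N|\phi|_7^2$. Write $y=y(s)$ and $v=v(t-s)$. Then
\begin{equation}\label{ident}
\frac d{ds}E(y,v)^2=\sum_jE\big[(M^jy+\tilde g^j,v)^2-\vartheta^2(M^jy,v)^2\big].
\end{equation}
To verify this, let $\Pi$ be a finite-rank spectral projection of $A$. By independence, $E(\Pi y,v)^2$ is a finite sum of products of second moments of coordinates of $y$ and $v$. By It\^o's formula its derivative is
\begin{multline*}
2E\big[(\Pi y,v)\big((Ly,\Pi v)-(\Pi y,L^*v)\big)\big]\\
+\sum_jE\big[(M^jy+\tilde g^j,\Pi v)^2-\vartheta^2(\Pi y,M^{j*}v)^2\big].
\end{multline*}
All terms are dominated by $N(\|y\|_1^2+\sum_j\|\tilde g^j\|_0^2)\|v\|_1^2$, which is integrable. Letting $\Pi$ increase to the identity, we get \eqref{ident}.

By Young's inequality and independence, the right side of \eqref{ident} is at most
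$$
\frac{\vartheta^2}{\vartheta^2-1}\sum_jE(\tilde g^j,v)^2\le N\sum_jE\|\tilde g^j\|_{-r}^2\,E\|v\|_r^2 .
$$
Integration over $[0,t]$ bounds $E(y(t),\phi)^2$ as required.
\end{proof}

\begin{lemma}\label{cons}
Take an admissible discretization, and let $P_h$ be the orthogonal projection of $H^0$ onto $V_h$. For $v\in V_h$ and $s'\le s\le r_0$,
\begin{align}
\|v\|_s&\le Nh^{s'-s}\|v\|_{s'}&&\text{if }s'\ge-3,\label{inv}\\
\|f-P_hf\|_{s'}&\le Nh^{s-s'}\|f\|_s&&\text{if }s'\ge-r_0.\label{app}
\end{align}
If $s'\ge1-r_0$, then also
\begin{gather}
\|(L_h-L)v\|_{s'-2}+\|(M_h^j-M^j)v\|_{s'-1}\le Nh^{s-s'}\|v\|_s,\label{con}\\
\|L_hv\|_{s-2}+\|M_h^jv\|_{s-1}\le N\|v\|_s.\label{bd}
\end{gather}
The constants are independent of $s,s'$. The first two estimates use only Definition \ref{adm} $(i)$.
\end{lemma}

\begin{proof}
With $v$ as in Definition \ref{adm} $(i)$, the identity $P_hf=v+P_h(f-v)$ shows that $P_h$ is bounded on $H^{r_0}$. It is also bounded on $H^0$, and its norm from $H^0$ to $H^{r_0}$ is at most $Nh^{-r_0}$. Interpolation gives \eqref{inv} for $s'\ge0$. The case $s'<0$ follows from the convexity of $s\mapsto\log\|v\|_s$.

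The self-adjoint projection $1-P_h$ is bounded on $H^{\pm r_0}$. Its norm from $H^{r_0}$ to $H^0$ is at most $Nh^{r_0}$, so its norm from $H^{r_0}$ to $H^{-r_0}$ is at most $Nh^{2r_0}$. Interpolation gives \eqref{app}.

For $s'=1-r_0$, \eqref{con} follows from Definition \ref{adm} $(iii)$ and \eqref{inv}. Let $\Pi$ be the spectral projection of $A$ for $[0,K^2h^{-2}]$. For $y\in V_h$ and $-3\le p\le r_0-1$,
$$
\|(1-\Pi)y\|_p\le hK^{-1}\|y\|_{p+1}\le NK^{-1}\|y\|_p.
$$
Thus $\|y\|_p\le2\|\Pi y\|_p$ for a large fixed $K$. Consequently,
$$
\|L_hv\|_{s-2}\le2\|Lv\|_{s-2}+Nh^{1-r_0-s}\|(L_h-L)v\|_{-1-r_0}\le N\|v\|_s,
$$
and likewise for $M_h^j$. This proves \eqref{bd}, and hence \eqref{con} for $s'=s$. The intermediate $s'$ follow by convexity.
\end{proof}

\section{Proof of Theorem \ref{stab} and Theorem \ref{rate}}

\textit{Proof of Theorem \ref{stab}.}
It\^o's formula for $|y|_h^2$, Definition \ref{adm} $(ii)$ and Gronwall's lemma give
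\begin{equation}\label{energy}
\|y\|_{\bH^1}\le N(\|y_0\|_0+[f,g]_0).
\end{equation}
The process $y$ solves the equation of Lemma \ref{dual} with the additional free terms $(L_h-L)y$ and $(M_h^j-M^j)y$. By \eqref{con}, \eqref{energy} and \eqref{inv}, their $[\cdot,\cdot]_{-r}$ norm is at most
$$
Nh^r\|y\|_{\bH^1}\le Nh^r(\|y_0\|_0+[f,g]_0)\le N(\|y_0\|_{-r}+[f,g]_{-r}).
$$
It remains to apply Lemma \ref{dual}. \qed

\medskip
\textit{Proof of Theorem \ref{rate}.}
Fix $r\in(1,r_0)$ with $2r-1\ge\beta-\eps$.

\textit{Step 1. The error in space.}
The process $y=u_h-P_hu$ solves \eqref{semi} with $\|y_0\|_0\le Nh^2$,
$$
f=(L_h-L)P_hu+L(P_h-1)u+(1-P_h)Lu,
$$
and with $g^j$ given by the same formula for $M^j$. By Lemmas \ref{cons} and \ref{two}, $[f,g]_0\le Nh^{r-1}$. Hence \eqref{energy} gives $\|y\|_{\bH^1}\le Nh^{r-1}$, and then \eqref{inv} and \eqref{app} give
\begin{equation}\label{reg}
\|u_h\|_{\bH^r}\le N.
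\end{equation}
Now apply Lemma \ref{dual} to $e=u_h-u$. The free terms are $(L_h-L)u_h$ and $(M_h^j-M^j)u_h$. By \eqref{con} and \eqref{reg}, their $[\cdot,\cdot]_{-r}$ norm is at most $Nh^{2r-1}$. This proves \eqref{space}.

\textit{Step 2. Interpolation in time.}
Let $\kappa=\gamma/h^2\le1$. For $t\in[t_n,t_{n+1})$ put $W^k=w^k(t)-w^k(t_n)$ and
\begin{align*}
Y(t)&=v_n+\iota W^kM_h^kv_n,\\
V(t)&=v_n+(t-t_n)L_hv_n+\int_{t_n}^tM_h^jY\,dw^j-\iota(t_{n+1}-t)W^kL_hM_h^kv_n .
\end{align*}
Then $V$ is continuous and $V(t_n)=v_n$. The process $V-u_h$ solves \eqref{semi} with $y_0=0$ and
$$
f=L_h(Y-V),\qquad g^j=M_h^j(Y-V)-\iota(t_{n+1}-t)L_hM_h^jv_n .
$$
Let $s\in\{1,1-r\}$, so that $s>r-2$. By \eqref{bd} and \eqref{inv}, for $v\in V_h$ each of
$$
\|L_hv\|_s,\quad\|M_h^jM_h^kv\|_s,\quad h\|L_hM_h^kv\|_s,\quad\|L_hM_h^kv\|_{s-1}
$$
is at most $Nh^{r-2-s}\|v\|_r$. Denote $X^2=\gamma\sum_{n<T/\gamma}E\|v_n\|_r^2<\infty$. For $\iota=1$ we obtain
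\begin{equation}\label{res1}
[f,g]_0\le N\kappa h^{r-1}X,\qquad[f,g]_{-r}\le N\kappa h^{2r-1}X.
\end{equation}
For $\iota=0$ the difference $V-Y$ contains the term $W^kM_h^kv_n$. Since $\|M_h^kv\|_1\le Nh^{r-2}\|v\|_r$ and $\|M_h^kv\|_{1-r}\le N\|v\|_r$, in this case
\begin{equation}\label{res0}
[f,g]_0\le N\kappa^{1/2}h^{r-1}X,\qquad[f,g]_{-r}\le N\gamma^{1/2}X.
\end{equation}

\textit{Step 3. The error in time.}
In both cases \eqref{energy} and \eqref{inv} yield $\|V-u_h\|_{\bH^r}\le N\kappa^{1/2}X$. By \eqref{bd} and \eqref{inv} we also have $E\|V(t)-v_n\|_r^2\le N\kappa E\|v_n\|_r^2$ on $[t_n,t_{n+1})$. Therefore
$$
X\le\|u_h\|_{\bH^r}+N_1\kappa^{1/2}X,
$$
where $N_1\ge1$ does not depend on $r$. For $\kappa\le\kappa_0=(2N_1)^{-2}$, \eqref{reg} gives $X\le N$. Now \eqref{time} follows from Theorem \ref{stab}, \eqref{res1} and \eqref{res0}. \qed

\section{Proof of Theorem \ref{fd}}

In Steps 1--3 we check admissibility, writing $r=r_0$. We take $(f,v)_h=h^d\sum_{x\in h\bZ^d}f(x)v(x)$. Let $\Gamma_h$ be the set of $x\in G_h$ that have a neighbor $x\pm hl_k$ outside $G_h$. Define
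$$
S\chi(x)=\int_{[-1,1]^d}\chi(x+hy)\prod_i(1-|y^i|)\,dy,\qquad\text{so that}\quad(\bar v,\chi)=(v,S\chi)_h.
$$

\textit{Step 1. Condition $(i)$.}
For a lattice function $v$, put $\hat v(\xi)=h^d\sum_xv(x)e^{-i\xi\cdot x}$ and $C_h=[-\pi/h,\pi/h]^d$. The Fourier transform of $\bar v$ is
$$
\hat v(\xi)\prod_i\Big(\frac{\sin(h\xi^i/2)}{h\xi^i/2}\Big)^2.
$$
Summing over the periods, we find for $0\le s<3/2$ that
$$
\|\bar v\|_{W^s(\bR^d)}^2\asymp\int_{C_h}(1+|\xi|)^{2s}|\hat v|^2\,d\xi .
$$
Together with (H1), this gives the inverse inequality.

Extend $f\in H^r$ by zero, and let $\hat v$ equal the Fourier transform of $f$ on $C_h$. The same formulas show that
$$
h^{-r}\|f-\bar v\|_{L_2(\bR^d)}+\|\bar v\|_{W^r(\bR^d)}\le N\|f\|_r.
$$
The part of $v$ outside $G_h$ has $|\cdot|_h$ norm at most $N\|\bar v\|_{L_2(\psi\le Nh)}$, which is at most $Nh^r\|f\|_r$ by the last estimate and (H2). By the inverse inequality we may remove this part.

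\textit{Step 2. Condition $(ii)$.}
By \eqref{inv},
$$
|(f,v)_h-(\bar f,\bar v)|=|(f,v-S\bar v)_h|\le Nh\|\bar f\|_0\|\bar v\|_1\le N\|\bar f\|_{-1}\|\bar v\|_1 .
$$
For $x\in G_h$ let $z_{k,\pm}(x)=\pm(v(x\pm hl_k)-v(x))/h$, with the convention \eqref{ghost}, and set
$$
\mathcal Q=\tfrac12h^d\sum_{x\in G_h}\sum_{k,\pm}\lambda_k(x)z_{k,\pm}^2(x).
$$
The operator $L_h^0$ is symmetric. Up to the factor $h^{d-2}\lambda_k$, an edge inside $G_h$ contributes $(v(x)-v(y))^2$ to $-(L_h^0v,v)_h$. An edge leaving $G_h$ contributes $(1-q)v^2(x)\ge(1-q)^2v^2(x)$. Hence $-(L_h^0v,v)_h\ge(1-Nh)\mathcal Q$. Since $\delta_kv=(z_{k,+}+z_{k,-})/2$, \eqref{mu} and Young's inequality give
$$
2(L_hv,v)_h+\sum_j|M_h^jv|_h^2\le-\tfrac12\delta_1\mathcal Q+N|v|_h^2 .
$$

Take $x\in\Gamma_h$ and move along a coordinate direction in which $\psi$ decreases at a rate at least $N^{-1}$. After at most $N$ steps we leave $G_h$, through an edge with $1-q\ge N^{-1}$. Summing the differences along these paths, we get $h^{-2}|v1_{\Gamma_h}|_h^2\le N\mathcal Q$. Therefore $\|\bar v\|_1^2\le N\mathcal Q$, and $(ii)$ follows.

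\textit{Step 3. Condition $(iii)$.}
Take $\chi\in H^{1+r}$ in the case of $L$, and $\chi\in H^r$ in the case of $M=M^j$. Extend it boundedly to $W^{1+r}(\bR^d)$ or $W^r(\bR^d)$. Normalize $\chi$ to have norm one, and let $\|\bar v\|_r=1$. We have to show that
\begin{equation}\label{goal}
\begin{aligned}
|(L_hv,S\chi)_h-(\bar v,L^*\chi)|&\le Nh^\beta,\\
|(M_hv,S\chi)_h-(\bar v,M^*\chi)|&\le Nh^\beta .
\end{aligned}
\end{equation}

First, we prove \eqref{goal} for $\sL_h$ and $\sM_h$ acting on the whole lattice. We have
$$
(\sL_hv,S\chi)_h=(\bar v,\sL_h^*\chi)+(v,[\sL_h^*,S]\chi)_h .
$$
A central difference quotient differs from the derivative by a Fourier multiplier bounded by $Nh^\beta|\xi|^{1+\beta}$. Each term of $\sL_h^0$ is a product of two such quotients, with half steps, and the function $\lambda_k$ between them. Since $\beta=2r-1$, it follows that
$$
\|(\sL_h^*-L^*)\chi\|_{W^{-r}(\bR^d)}\le Nh^\beta.
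$$
Next, $S$ commutes with shifts. For smooth $\lambda$, the evenness of the kernel of $S$ and Poincar\'e's inequality give $|[\lambda,S]f|_h\le Nh^2\|f\|_{W^1}$ on every translate of the lattice. After one summation by parts, the commutator term is therefore at most $Nh^2\|\bar v\|_1\|\chi\|_{W^2}$. The argument for $\sM_h$ is the same, with one derivative fewer.

It remains to account for the boundary. By (H2),
$$
|v1_{\Gamma_h}|_h\le Nh^r,\qquad|1_{|\psi|\le Nh}S\chi|_h\le Nh^r.
$$
The function $(M_h-\sM_h)v$ is supported in $\{|\psi|\le Nh\}$ and has norm at most $Nh^{-1}|v1_{\Gamma_h}|_h$. Its contribution is thus at most $Nh^{2r-1}$. The same applies to the first order part of $L_h$. For the second order part, by symmetry,
$$
((L_h^0-\sL_h^0)v,S\chi)_h=h^{d-2}\sum\lambda_k\big(\tfrac{x+y}2\big)\,v(x)\,\big(qS\chi(x)-S\chi(y)\big),
$$
where the sum is over the edges from $x\in\Gamma_h$ to $y=x\pm hl_k\notin G_h$. Write $\chi=\psi\tilde\chi$ near $\partial G$. We have $q\psi(x)=\psi(y)$ and $S\psi=\psi+O(h^2)$. Subtracting from $\tilde\chi$ its mean over the ball $B_{Nh}(x)$, we obtain
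$$
|qS\chi(x)-S\chi(y)|\le Nh^{2-d}\int_{B_{Nh}(x)}(|\tilde\chi|+|D\tilde\chi|).
$$
In coordinates $(x',\psi)$ near $\partial G$, $\tilde\chi=\int_0^1\partial_\psi\chi(x',\theta\psi)\,d\theta$. By Minkowski's inequality and (H2) with $s=r-1$,
$$
\|\tilde\chi\|_{W^1(|\psi|\le Nh)}\le N\|\chi\|_{W^2(|\psi|\le Nh)}\le Nh^{r-1}.
$$
Hence the sum over the edges is at most $Nh^rh^{r-1}=Nh^\beta$. This proves \eqref{goal}.

\textit{Step 4. Interior bounds.}
Suppose that $y_n$ satisfies \eqref{scheme} with the additional adapted terms $\gamma f_n+g_n^jI_n^j+g_n^{kj}I_n^{kj}$. The variables $1,I_n^j,I_n^{kj}$ are orthogonal. By \eqref{inv}, $\gamma\|f\|_0^2\le N\kappa_0\|f\|_{-1}^2$ on $V_h$. For small $\kappa_0$, condition $(ii)$ and \eqref{bd} therefore give
\begin{multline*}
E|y_{n+1}|_h^2+N^{-1}\gamma E\|y_n\|_1^2\le(1+N\gamma)E|y_n|_h^2\\
+N\gamma E\Big(\|f_n\|_{-1}^2+\sum_j\|g_n^j\|_0^2+\sum_{k,j}\|g_n^{kj}\|_{-1}^2\Big).
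\end{multline*}
Apply this first to $v_n$. Then apply it to $\zeta\nabla^pv_n$, where $\zeta\in C_0^\infty(G)$ and $\nabla^p$ is a product of $p$ forward difference quotients. The free terms come from the commutators of $\zeta\nabla^p$ with $\sL_h$, $\sM_h^j$ and $\sM_h^j\sM_h^k$, which have orders $p+1$, $p$ and $p+1$. Their norms above are thus controlled by the quotients of $v_n$ of order at most $p$ on a slightly larger set. By induction and Gronwall's lemma,
\begin{equation}\label{interior}
\max_nE|\zeta\nabla^pv_n|_h^2\le N(p,\zeta)\qquad\text{for all }p,\zeta.
\end{equation}

\textit{Step 5. The uniform estimate.}
Take $\zeta=1$ on $\mathcal K$, and let $e=\zeta(v_n-u(t_n))$ on the lattice. Put $\epsilon_h=h^{\beta-\eps/2}$ if $\iota=1$, and $\epsilon_h=h$ if $\iota=0$. Apply Theorem \ref{rate} to the real and imaginary parts of $\phi=\zeta e^{-i\xi\cdot x}$. Replacing the integrals by lattice sums costs $Nh^2(1+|\xi|)^{d+7}$, by Lemma \ref{two} $(i)$ and \eqref{interior}. Thus
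$$
\|\hat e(\xi)\|_\Omega\le N\epsilon_h(1+|\xi|)^{d+7}.
$$
The same two estimates give $\|\hat e(\xi)\|_\Omega\le N(p)(1+|\xi|)^{-p}$ on $C_h$ for every $p$. Taking a geometric mean of these bounds, we get, for any $\eta\in(0,1)$,
$$
\big\|\max_x|e(x)|\big\|_\Omega\le\int_{C_h}\|\hat e(\xi)\|_\Omega\,d\xi\le N\epsilon_h^{1-\eta}.
$$
The theorem is proved. \qed

\section{Proof of Theorem \ref{lower}}

\textit{Step 1. Reduction to one Wiener process.}
After a rotation of $\bR^{d_0}$, we may assume that $(\sigma^j\cdot\bn)(x_0)=0$ for $j\ge2$. Conditional expectation given $w^1$ is a contraction in $L_2(\Omega)$. It maps $\mathcal A_n$ and $\mathcal B_{n,m}$ into the corresponding classes for $w^1$. It maps $u$ to the solution of \eqref{spde} with the single operator $M^1$, for which $\varrho$ is unchanged. Hence we assume $d_0=1$ and drop the index.

Iteration of the mild form of \eqref{spde} gives the Veretennikov--Krylov formula \cite{VK}
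\begin{equation}\label{chaos}
F_k(s_1,\dots,s_k)=\big(e^{(T-s_k)L}Me^{(s_k-s_{k-1})L}\cdots Me^{s_1L}u_0,\phi\big).
\end{equation}
The equation remains parabolic when $M$ is replaced by $\vartheta M$ for some $\vartheta>1$. Therefore
\begin{equation}\label{tail}
\sum_k\vartheta^{2k}\|F_k\|_{L_2}^2<\infty .
\end{equation}

For an interval $J$, points $s<s'$ in $J$ and a functional $Z$, let $K_J^Z(s,s')$ be the following random variable. Its kernels are obtained from those of $Z$ by fixing two variables at $s,s'$ and restricting all the others to the complement of $J$.

Fix a small $\eta>0$.

\textit{Step 2. The singularity on the diagonal.}
Let $J=[t,t+\gamma]\subset[T/4,3T/4]$, $\tau=\gamma^{1+\eta}$, and let $s$ be in the middle third of $J$. We claim that, for small $\gamma$, there are random variables $B_0(s),B_1(s)$ such that
\begin{equation}\label{local}
\begin{gathered}
\|B_1\|_\Omega\ge\gamma^{\beta/2-1+\eta},\\
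\sup_{0<\theta\le2\tau}\|K_J^F(s,s+\theta)-B_0-B_1\sqrt\theta\|_\Omega\le o(1)\sqrt\tau\,\|B_1\|_\Omega ,
\end{gathered}
\end{equation}
where $o(1)\to0$ as $\gamma\to0$, uniformly in $J$ and $s$.

Let $\mathsf u=u(t)$. Let $\mathsf v$ be the value at time $T-t-\gamma$ of the solution of \eqref{spde} with $L^*,M^*,\phi$ and the reversed noise $w(T)-w(T-\cdot)$. These functions are independent. By Lemma \ref{two}, $E\|\mathsf u\|_r^2\|\mathsf v\|_r^2\le N$ for $r\in(1,r_0)$. Set
$$
\tilde u(s)=e^{(s-t)L}\mathsf u,\quad\tilde v(s)=e^{(t+\gamma-s)L^*}\mathsf v,\quad p=M\tilde u,\quad q=M^*\tilde v.
$$
By \eqref{chaos},
$$
K_J^F(s,s+\theta)=(e^{\theta L}p(s),q(s+\theta)).
$$
By (H3) and (H4),
$$
\|p(s)\|_{r-1}\le N\|\mathsf u\|_r,\qquad\|p(s)\|_{W^1(G)}\le N\gamma^{r/2-1}\|\mathsf u\|_r,
$$
and likewise for $q$. Using (H4) twice to estimate $L^*\tilde v$ in $H^{2-r}$, we also get
$$
\|q(s+\theta)-q(s)\|_{1-r}\le N\theta\gamma^{r-2}\|\mathsf v\|_r .
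$$
Replace $q(s+\theta)$ by $q(s)$ and apply Lemma \ref{content}. On $\partial G$ we have $p=(\sigma\cdot\bn)\partial_\bn\tilde u$ and $q=-(\sigma\cdot\bn)\partial_\bn\tilde v$. Hence, with $B_0=(p(s),q(s))$ and
$$
B_1=\frac2{\sqrt\pi}\int_{\partial G}(\sigma\cdot\bn)^2\,\partial_\bn\tilde u(s)\,\partial_\bn\tilde v(s)\,\frac{dS}{|D\psi|},
$$
the supremum in \eqref{local} is at most $N(\tau/\gamma)^{r/2}\gamma^{r-1}$.

Now we bound $B_1$ from below. For $x\in\partial G$ the functional $\ell_xf=\partial_\bn e^{(s-t)L}f(x)$ is positive. Thus
$$
E\,\partial_\bn\tilde u(s,x)\,\partial_\bn\tilde u(s,y)=(\ell_x\otimes\ell_y)U(t)\ge0 .
$$
Take $\alpha\in(\beta,2)$ and the functions $\Psi_x$ from Lemma \ref{hopf}. For $x,y$ in a fixed neighborhood of $x_0$, Lemma \ref{two} $(ii)$ gives $U(t)\ge N^{-1}\gamma^{\alpha/2}\Psi_x\otimes\Psi_y$. For such $x,y$ the last expectation is therefore at least $N^{-1}\gamma^{\alpha/2-1}$. The same holds for $\tilde v$.

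Write $EB_1^2$ as a double integral. By independence its integrand is nonnegative, and $(\sigma\cdot\bn)(x_0)\ne0$. It follows that $\|B_1\|_\Omega\ge N^{-1}\gamma^{\alpha/2-1}$. The ratio of the supremum in \eqref{local} to $\sqrt\tau\|B_1\|_\Omega$ is then at most
$$
N\gamma^{\eta(r-1)/2+r-(1+\alpha)/2}.
$$
The exponent is positive if $r$ is close to $r_0$ and $\alpha$ is close to $\beta$. This proves \eqref{local}.

\textit{Step 3. The class $\mathcal B_{n,m}$.}
Let $Z\in\mathcal B_{n,m}$. Refine its partition so that it contains $T/4$ and $3T/4$, has mesh at most $T/n$, and has at most $3n$ intervals. Below, $J$ runs over the intervals that lie in $[T/4,3T/4]$, and $J'$ is the middle third of $J$.

Fix a unit vector $\omega\in L_2(0,1)$ that is orthogonal to the polynomials of degree at most $m$, but not to $\sqrt\theta$. With $\tau=|J|^{1+\eta}$, define the seminorms
$$
\mathcal N_J(Y)^2=\int_{J'}\Big\|\tau^{-1/2}\int_0^\tau K_J^Y(s,s+\theta)\,\omega(\theta/\tau)\,d\theta\Big\|_\Omega^2ds .
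$$
By \eqref{local}, $\mathcal N_J(F)^2\ge N^{-1}|J|^{1+\beta+4\eta}$. By H\"older's inequality,
$$
\sum_J\mathcal N_J(F)^2\ge N^{-1}n^{-\beta-4\eta}.
$$
On the other hand, $k$ points meet at most $k$ intervals. Hence, for every $Y$,
$$
\sum_J\mathcal N_J(Y)^2\le\sum_kk\|Y_k\|_{L_2}^2.
$$
Denote by $Y^\circ$ the sum of the chaoses of $Y$ of order at most $k_0$. Since $\mathcal N_J(Z^\circ)=0$, the choice $Y=F-Z^\circ$ gives
$$
N^{-1}n^{-\beta-4\eta}\le k_0\|F-Z\|_\Omega^2+\sum_{k>k_0}k\|F_k\|_{L_2}^2 .
$$
By \eqref{tail}, the last sum is negligible if $k_0$ is a large multiple of $\log n$. As $\eta$ is arbitrary, the theorem holds for $\mathcal B_{n,m}$.

\textit{Step 4. The class $\mathcal A_n$.}
Let $Z\in\mathcal A_n$, and let $\mathcal S\subset L_2(0,T)$ be the span of the corresponding $\varphi_i$. Take the coarsest uniform partition whose step satisfies $\gamma^{-1+7\eta}\ge n$. Again $J$ runs over its intervals in $[T/4,3T/4]$. Let $\tau=\gamma^{1+\eta}$, and let $k_0$ be a large multiple of $\log(1/\gamma)$.

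Denote by $D_\omega$ the Malliavin derivative in the direction $\omega\in L_2(0,T)$. It integrates one variable of the symmetrically extended kernels against $\omega$. The map $\omega\mapsto D_\omega Y^\circ$ has Hilbert--Schmidt norm at most $k_0^{1/2}\|Y\|_\Omega$. Let $s_J$ be the midpoint of $J$, let $\omega_J$ be the normalized Haar function of $[s_J,s_J+\tau]$, and put
$$
X_J=D_{\omega_J}F^\circ,\qquad\mathcal E=\{D_\omega F^\circ:\omega\in\mathcal S\}.
$$
Then $\dim\mathcal E\le n$. We need three estimates.

First, $D_\omega Z^\circ=0$ for $\omega\perp\mathcal S$, and the $\omega_J$ are orthonormal. Hence
\begin{equation}\label{x1}
\sum_J\dist(X_J,\mathcal E)^2\le k_0\|F-Z\|_\Omega^2 .
\end{equation}

Second, let $\tilde F$ be the Milstein approximation of $F$ with $\gamma=\kappa_0h^2$. It is a function of the increments over the partition, so $D_{\omega_J}\tilde F^\circ=0$. By Theorem \ref{rate},
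\begin{equation}\label{x2}
\sum_J\|X_J\|_\Omega^2\le k_0\|F-\tilde F\|_\Omega^2\le N\gamma^{\beta-\eta}.
\end{equation}

Third, let $Q_J$ be the orthogonal projection that restricts the kernels to the set where exactly one variable lies in $J$. For $s\in[s_J-\tau,s_J]$ we have $|\int\sqrt{s'-s}\,\omega_J(s')\,ds'|\ge N^{-1}\tau$. By \eqref{local},
$$
\|Q_JD_{\omega_J}F\|_\Omega^2\ge\int_{s_J-\tau}^{s_J}\Big\|\int K_J^F(s,s')\,\omega_J(s')\,ds'\Big\|_\Omega^2ds\ge N^{-1}\gamma^{1+\beta+5\eta}.
$$
By \eqref{tail} and the choice of $k_0$, it follows that
\begin{equation}\label{x3}
\|Q_JX_J\|_\Omega^2\ge N^{-1}\gamma^{1+\beta+5\eta}.
\end{equation}

Put $Y_J=Q_JX_J/\|Q_JX_J\|_\Omega$, and let $P$ be the orthogonal projection onto $\mathcal E$. Each $Y\in\mathcal E$ has chaos order at most $k_0$, so
$$
\sum_J(EYY_J)^2\le\sum_J\|Q_JY\|_\Omega^2\le k_0\|Y\|_\Omega^2 .
$$
Summing over an orthonormal basis of $\mathcal E$, we get $\sum_J\|PY_J\|_\Omega^2\le nk_0$. Furthermore,
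$$
\|Q_JX_J\|_\Omega=EX_JY_J\le\dist(X_J,\mathcal E)+\|X_J\|_\Omega\|PY_J\|_\Omega .
$$
The number of intervals $J$ is comparable to $1/\gamma$. Summing over them and using \eqref{x1}--\eqref{x3}, we obtain
$$
N^{-1}\gamma^{(\beta-1+5\eta)/2}\le N(k_0/\gamma)^{1/2}\|F-Z\|_\Omega+N(nk_0)^{1/2}\gamma^{(\beta-\eta)/2}.
$$
The last term is at most $Nk_0^{1/2}\gamma^{(\beta-1+6\eta)/2}$, and for large $n$ it is absorbed by the left side. Thus $\|F-Z\|_\Omega\ge\gamma^{\beta/2+3\eta}$ for large $n$. Since $\gamma\asymp n^{-1/(1-7\eta)}$ and $\eta$ is arbitrary, the theorem is proved. \qed

\section{Appendix A}

Here we prove two facts about the Dirichlet semigroup. The first is the leading term of the heat content expansion \cite{BG}, with a remainder in the norms we need.

\begin{lemma}\label{content}
Let $p,q\in C^\infty(\bar G)$, $r\in(1,3/2)$ and $0<t\le T$. Then
\begin{multline*}
\Big|(e^{tL}p,q)-(p,q)+2\sqrt{t/\pi}\int_{\partial G}pq\,\frac{dS}{|D\psi|}\Big|\\
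\le Nt^{r/2}\big(\|p\|_{W^1(G)}\|q\|_{r-1}+\|q\|_{W^1(G)}\|p\|_{r-1}\big).
\end{multline*}
\end{lemma}

\begin{proof}
Let $\Theta=\operatorname{erf}(\psi/(2\sqrt t))$. The function $z=e^{tL}p-\Theta p$ has zero initial and boundary data. It solves $\partial_tz=Lz+f$, where
$$
f=\Div(a\Theta Dp)+aD\Theta\cdot Dp+p\,(\Div(aD\Theta)-\partial_t\Theta)+b\cdot D(\Theta p)+c\Theta p .
$$
Since $|a_\psi-1|\le N\psi$, we have $|D\Theta|+|\Div(aD\Theta)-\partial_t\Theta|\le N/\psi$. By (H2), $\|f\|_{-1}\le N\|p\|_{W^1(G)}$. By (H4),
$$
|(z(t),q)|\le\int_0^t\|f(s)\|_{-1}\|e^{(t-s)L^*}q\|_1\,ds\le Nt^{r/2}\|p\|_{W^1(G)}\|q\|_{r-1}.
$$

Next, put $\Xi=\int_\psi^\infty\operatorname{erfc}(y/(2\sqrt t))\,dy$. Then $D\Xi=-(1-\Theta)D\psi$, and $\Xi=2\sqrt{t/\pi}$ on $\partial G$. Integration by parts gives
$$
\int_Ga_\psi(1-\Theta)pq\,dx=2\sqrt{t/\pi}\int_{\partial G}pq\,\frac{dS}{|D\psi|}+\int_G\Xi\,\Div(pq\,aD\psi)\,dx .
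$$
Both $\Xi$ and $|1-a_\psi|(1-\Theta)$ are bounded by $N\sqrt t\,e^{-\psi/\sqrt t}\le Nt^{r/2}\psi^{1-r}$. The claim now follows from (H2) with $s=r-1$.
\end{proof}

\begin{lemma}\label{hopf}
For small $\gamma$ and every $x\in\partial G$ there is a function $\Psi_x$ on $G$, supported within distance $2\sqrt\gamma$ of $x$, such that $0\le\Psi_x\le N\gamma^{-1/2}\psi$ and
$$
\partial_\bn e^{tL}\Psi_x(x)\ge N^{-1}\gamma^{-1/2},\qquad0<t\le\gamma .
$$
\end{lemma}

\begin{proof}
We use Hopf's barrier. Let $B\subset G$ be the ball of radius $\sqrt\gamma$ with center $x'=x+\sqrt\gamma\,\bn(x)$, and let
$$
\Psi_x(y)=\big(e^{-K|y-x'|^2/\gamma}-e^{-K}\big)_+ .
$$
For a large fixed $K$, we have $L\Psi_x\ge0$ in the part of $B$ where $|y-x'|\ge\sqrt\gamma/2$. In the rest of $B$, $\Psi_x\ge N^{-1}$ and $|L\Psi_x|\le N/\gamma$. Thus $L\Psi_x\ge-N\gamma^{-1}\Psi_x$ in $B$, and comparison gives $e^{tL}\Psi_x\ge e^{-Nt/\gamma}\Psi_x$. Both sides vanish at $x$, so we may compare their normal derivatives there.
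\end{proof}

\begin{thebibliography}{99}

\bibitem{BCL} G. Bai, J. Cui, B. Li, \emph{Maximal $L^p$-$L^q$ regularity of finite element methods for stochastic parabolic equations in polygonal domains}, arXiv:2610.25275.

\bibitem{BG} M. van den Berg, P. Gilkey, \emph{Heat content asymptotics of a Riemannian manifold with boundary}, J. Funct. Anal. 120 (1994).

\bibitem{B} N. Bush, B. Hambly, H. Haworth, L. Jin, C. Reisinger, \emph{Stochastic evolution equations in portfolio credit modelling}, SIAM J. Financial Math. 2 (2011).

\bibitem{CC} J.M.C. Clark, R.J. Cameron, \emph{The maximum rate of convergence of discrete approximations for stochastic differential equations}, Lecture Notes in Control and Inform. Sci. 25, Springer, 1980.

\bibitem{DG} A.M. Davie, J.G. Gaines, \emph{Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations}, Math. Comp. 70 (2001).

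\bibitem{E} F. Evangelopoulos-Ntemiris, \emph{Fully discrete stochastic maximal regularity and $H^\infty$-calculus for second-order elliptic operators}, arXiv:2609.07436.

\bibitem{EV} F. Evangelopoulos-Ntemiris, M. Veraar, \emph{Discrete stochastic maximal regularity}, arXiv:2505.22145.

\bibitem{F} D. Fujiwara, \emph{Concrete characterization of the domains of fractional powers of some elliptic differential operators of the second order}, Proc. Japan Acad. 43 (1967).

\bibitem{GG} M. Gerencs\'er, I. Gy\"ongy, \emph{Finite difference schemes for stochastic partial differential equations in Sobolev spaces}, Appl. Math. Optim. 72 (2015).

\bibitem{GFCK} F. Gibou, R. Fedkiw, L.-T. Cheng, M. Kang, \emph{A second-order-accurate symmetric discretization of the Poisson equation on irregular domains}, J. Comput. Phys. 176 (2002).

\bibitem{GR} M.B. Giles, C. Reisinger, \emph{Stochastic finite differences and multilevel Monte Carlo for a class of SPDEs in finance}, SIAM J. Financial Math. 3 (2012).

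\bibitem{GK} I. Gy\"ongy, N.V. Krylov, \emph{Accelerated finite difference schemes for linear stochastic partial differential equations in the whole space}, SIAM J. Math. Anal. 42 (2010).

\bibitem{GM} I. Gy\"ongy, A. Millet, \emph{Rate of convergence of space time approximations for stochastic evolution equations}, Potential Anal. 30 (2009).

\bibitem{K94} N.V. Krylov, \emph{A $W_2^n$-theory of the Dirichlet problem for SPDEs in general smooth domains}, Probab. Theory Related Fields 98 (1994).

\bibitem{K18} N.V. Krylov, \emph{Sobolev and viscosity solutions for fully nonlinear elliptic and parabolic equations}, Amer. Math. Soc., 2018.

\bibitem{LSU} O.A. Ladyzhenskaya, V.A. Solonnikov, N.N. Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.

\bibitem{LZ} N. Le, H. Zhu, \emph{Convergence and error analysis for numerical approximations of stochastic Leray--Lions equations}, arXiv:2610.05171.

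\bibitem{L} S. Ledger, \emph{Sharp regularity near an absorbing boundary for solutions to second order SPDEs in a half-line with constant coefficients}, Stoch. Partial Differ. Equ. Anal. Comput. 2 (2014).

\bibitem{LM} J.-L. Lions, E. Magenes, \emph{Non-homogeneous boundary value problems and applications}, Vol. I, Springer, 1972.

\bibitem{RL} B.L. Rozovsky, S.V. Lototsky, \emph{Stochastic evolution systems}, 2nd ed., Springer, 2018.

\bibitem{VK} A.Yu. Veretennikov, N.V. Krylov, \emph{On explicit formulas for solutions of stochastic equations}, Math. USSR-Sb. 29 (1976).

\bibitem{Y} T. Yastrzhembskiy, \emph{On the $l_p$ stability estimates for stochastic and deterministic difference equations and their application to SPDEs and PDEs}, arXiv:1910.13640.

\end{thebibliography}

\end{document}
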